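\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{org}{Organization of the article}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\bdel}{\overline{\partial}}
\newcommand{\stb}{\star_b}
\newcommand{\Image}{\operatorname{Image}}

\numberwithin{equation}{section}

\begin{document}

\title[Basic Hodge numbers via harmonic projection]{Rigidity of basic Hodge
numbers of Sasakian manifolds via harmonic projection}
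\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sasakian manifolds, CR structures, basic Dolbeault cohomology,
harmonic forms}
\subjclass[2020]{53C25, 58A14, 32V05}

\begin{abstract}
Goertsches, Nozawa and T\"oben proved that the CR structure of a closed Sasakian
manifold determines its basic Hodge numbers. We give a short proof which uses no
deformation. Up to the middle degree, passing from a closed form to its harmonic
part preserves the type of its restriction to the contact distribution, because
forms of different types are pointwise orthogonal. This gives a formula for the
basic Hodge numbers in which only the CR structure appears. The same computation
with an error term shows that these numbers are locally constant in the
$C^0$-topology, which contains Ra\'zny's theorem on smooth families. In an
independent last section we give a direct proof of the Carrell--Lieberman-type
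vanishing theorem for Sasakian manifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The orbits of the Reeb field of a closed Sasakian manifold $(M^{2n+1},\eta,g)$
form a transversely K\"ahler foliation $\F$. By the work of El
Kacimi-Alaoui~\cite{EKA}, its basic forms obey the Hodge theory familiar from
K\"ahler manifolds. In particular there are basic Hodge numbers $h^{p,q}(M,\F)$.
One CR structure $(\cD,J)$ can underlie many Sasakian structures, and their
foliations can be very different: one may have only closed leaves, and another
only finitely many closed leaves. The complexes of basic forms are then hard to
compare. In this article we compare the structures inside the de Rham cohomology
of $M$ instead.

\subsection{Rigidity of the basic Hodge numbers}

\subsubsection{The rigidity theorem}
Our main purpose is a short proof of the following theorem of Goertsches, Nozawa
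and T\"oben~\cite[Theorem~4.5]{GNT}.

\begin{thm*}
Let $\F$ and $\F'$ be the characteristic foliations of two Sasakian structures
on a closed manifold $M$. If the underlying CR structures are isomorphic, then
$h^{p,q}(M,\F)=h^{p,q}(M,\F')$ for all $p$ and $q$.
\end{thm*}

We obtain it from a formula. Let $V^{p,q}\subset H^{p+q}(M;\CC)$ consist of the
classes of closed forms whose restriction to $\cD$ has type $(p,q)$. This space
is defined by the CR structure alone.

\begin{thm*}
On a closed Sasakian manifold of dimension $2n+1$ we have
$H^k(M;\CC)=\bigoplus_{p+q=k}V^{p,q}$ for $k\le n$, and for all $p$ and $q$
\[
h^{p,q}(M,\F)=\sum_{j\ge\max(0,\,p+q-n)}\dim V^{p-j,q-j}\;.
\]
\end{thm*}

The idea is as follows. It is classical that a harmonic form of degree at most
$n$ is basic, and that its components of pure type are again harmonic. A form
whose restriction to $\cD$ has type $(p,q)$ is orthogonal, at every point, to
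the basic forms of all other types. If it is closed, its harmonic part therefore
has type $(p,q)$. So $V^{p,q}$ is the space of harmonic $(p,q)$-forms, whichever
compatible Sasakian metric is used.

Besides the Hodge theorem for Riemannian manifolds, we quote only El
Kacimi-Alaoui's Hodge theorem for a single Sasakian structure, which is also the
starting point of~\cite{GNT} and~\cite{Razny}. The classical description of the
harmonic forms is reproved in Lemma~\ref{lem:harm}.

\subsubsection{Relation to earlier work}
The proof in~\cite{GNT} treats the sphere separately. Otherwise it uses Schoen's
compactness theorem for the CR automorphism group to connect the two structures
through torus-invariant paths. It then extends the basic Laplacians to elliptic
operators on transverse forms, and applies Kodaira--Spencer perturbation theory,
the rigidity of representations of compact groups and the invariance of the
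basic Betti numbers. Ra\'zny~\cite{Razny} removed the group action and proved
invariance in every smooth family. His proof keeps the auxiliary elliptic
operators and their perturbation theory. None of these steps is needed here.

Closest in spirit is the work of Case~\cite{Case}. From the bigraded Rumin
complex of Garfield and Lee he obtains CR invariant groups $E_2^{p,q}$, whose
dimensions add up to the Betti numbers in the Sasakian case. His analysis rests
on Hodge theorems for non-elliptic operators and on the Szeg\H{o} projection.
Thus the idea of a CR invariant bigrading is not new, and studying forms through
their restrictions to $\cD$ goes back at least to Rumin~\cite{Rumin}. The
description of the harmonic forms is due to Tachibana~\cite{Tachibana} and
Tanaka~\cite{Tanaka}; see~\cite{OV} for a modern account. For a fixed contact
form, Cappelletti-Montano, De Nicola and Yudin~\cite{CDY} showed in a similar
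vein that a Lefschetz isomorphism defined by harmonic forms does not depend on
the Sasakian metric. Our contribution is the orthogonality argument of
Lemma~\ref{lem:type}, together with its quantitative form in
Section~\ref{sec:def}.

\subsubsection{Deformations}
Let $\Phi$ be the endomorphism of $TM$ which equals $J$ on $\cD$ and kills the
Reeb field. Allowing an error term in the orthogonality argument gives the
following, again without perturbation theory.

\begin{thm*}
On the set of all Sasakian structures on a closed manifold, the basic Hodge
numbers are locally constant for the $C^0$-topology on the pairs $(g,\Phi)$.
\end{thm*}

This contains the results on families in~\cite[Theorems~4.2, 4.6 and~4.7]{GNT}
and~\cite[Theorem~1.1]{Razny}. The smooth dependence of the basic Hodge
decomposition on the Reeb field~\cite[Theorem~4.8]{GNT} is recovered in
Corollary~\ref{cor:smooth}.

\subsection{Localization and vanishing}
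The second theme of~\cite{GNT} is an analogue of the theorem of Carrell and
Lieberman~\cite{CL}.

\begin{thm*}
Let $C$ be the union of the closed Reeb orbits of a closed Sasakian manifold
$M$. Then $\sum_p h^{p,p+s}(M,\F)=\sum_p h^{p,p+s}(C,\F)$ for every integer $s$.
\end{thm*}

In~\cite{GNT} this is deduced, following~\cite{CKP}, from equivariant basic
Dolbeault cohomology, an equivariant formality theorem and a localization
theorem for Killing foliations; see also~\cite{LY}. We include a direct proof
which uses one vector field. It combines two known devices: the canonical
equivariant extension of harmonic forms of Cao and
Zhou~\cite[Proposition~5.1]{CZ} (compare~\cite{LS}), and the localization
argument of Berline--Vergne and Atiyah--Bott~\cite{BV,AB}.

\begin{rem*}
The rigidity theorem does not depend on this part. We consider only Sasakian
manifolds, and do not reprove the extension of the last theorem to other Killing
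foliations in~\cite[Theorem~7.5]{GNT}.
\end{rem*}

\begin{org}
Section~\ref{sec:prelim} recalls the Hodge theory of one Sasakian structure. The
rigidity theorem is proved in Section~\ref{sec:rigid}. Deformations are treated
in Section~\ref{sec:def} and the vanishing theorem in Section~\ref{sec:van}.
\end{org}

\section{Sasakian manifolds and their basic cohomology}\label{sec:prelim}

\subsection{Sasakian manifolds}
Throughout, $M$ is a closed manifold of dimension $2n+1$, and forms have complex
coefficients. A real $1$-form $\eta$ and a Riemannian metric $g$ form a
\emph{Sasakian structure} if the metric $dr^2+r^2g$ on $M\times\RR_{>0}$ is
K\"ahler with K\"ahler form $\frac12d(r^2\eta)$. Other normalizations of $\eta$
change only constant factors below.

We use the following standard facts~\cite[Chapters~6 and~7]{BG}. The Reeb field
$\xi$ is a unit Killing field orthogonal to $\cD=\ker\eta$. The complex
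structure of the cone induces a complex structure $J$ on $\cD$, and $(\cD,J)$ is
the \emph{underlying CR structure}. The metric $g|_{\cD}$ is Hermitian, with
fundamental form $\omega=\frac12d\eta$. The Reeb flow preserves these data. Via
$\cD\cong TM/T\F$ they define a transverse K\"ahler structure on the
\emph{characteristic foliation} $\F$, whose leaves are the Reeb orbits.

\subsection{Basic Dolbeault cohomology}
A form $\alpha$ is \emph{horizontal} if $\iota_\xi\alpha=0$, and \emph{basic} if
also $\Lie_\xi\alpha=0$. Restriction identifies horizontal forms with sections
of $\bigwedge\cD^*\otimes\CC$, so they decompose into types with respect to $J$.
On the basic forms $\Omega(M,\F)=\bigoplus\Omega^{p,q}(M,\F)$ we have
$d=\partial+\bdel$. We write $H^k(M,\F)$ for the cohomology of $d$ and
$H^{p,q}(M,\F)$ for that of $\bdel$. The \emph{basic Hodge numbers} are
$h^{p,q}(M,\F)=\dim H^{p,q}(M,\F)$.

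\subsection{Transverse Hodge theory}
Let $\langle\cdot,\cdot\rangle$ be the $L^2$-product of $g$ and $\stb$ the Hodge
star of $\cD$. On horizontal forms put $L=\omega\wedge{}$, and let
$\Lambda=\pm\stb L\stb$ be its pointwise adjoint. The adjoint of $d$ on basic
forms is $d_b^*=-\stb d\,\stb=\partial^*+\bdel^*$. The K\"ahler identities
\begin{equation}\label{eq:kahler}
[\Lambda,\partial]=i\bdel^*\;,\qquad[\Lambda,\bdel]=-i\partial^*
\end{equation}
are local, so they hold on basic forms. Hence $\Delta_b=dd_b^*+d_b^*d$ preserves
types and commutes with $\partial$, $\bdel$, $L$ and their adjoints. Let
$\cH=\bigoplus\cH^k=\bigoplus\cH^{p,q}$ be its kernel in $\Omega(M,\F)$.

\begin{thm}[{\cite[Sections~3.3 and~3.4]{EKA}; see also~\cite[Section~7.2]{BG}}]
\label{thm:EKA}
The space $\cH$ is finite-dimensional, and
$\Omega(M,\F)=\cH\oplus\Image\Delta_b$. The natural maps $\cH^k\to H^k(M,\F)$
and $\cH^{p,q}\to H^{p,q}(M,\F)$ are isomorphisms.
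\end{thm}

For $k=p+q\le n$ let $\cP^{p,q}=\cH^{p,q}\cap\ker\Lambda$ and
$\cP^k=\bigoplus_{p+q=k}\cP^{p,q}$. Since $L$ and $\Lambda$ preserve $\cH$, the
Lefschetz decomposition of Hermitian linear algebra restricts to $\cH$. Thus $L$
is injective on $\cH^k$ for $k<n$, and
\begin{equation}\label{eq:lef}
\cH^{p,q}=\bigoplus_{j\ge\max(0,\,p+q-n)}L^j\cP^{p-j,q-j}\;,
\end{equation}
where each $L^j$ is injective on the space to which it is applied.

\subsection{Harmonic forms}
From now on \emph{$g$-harmonic} refers to the ordinary Laplacian of $(M,g)$. We
include a proof of the following classical fact.

\begin{lemma}[\cite{Tachibana,Tanaka}]\label{lem:harm}
For $k\le n$, the space of $g$-harmonic $k$-forms is $\cP^k$.
\end{lemma}

\begin{proof}
Let $\alpha\in\cP^k$. Then $d\alpha=0$, $d\stb\alpha=0$ and
$d\eta\wedge\stb\alpha=0$. Hence $*\alpha=\pm\eta\wedge\stb\alpha$ is closed,
and $\alpha$ is $g$-harmonic.

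It remains to show that every $g$-harmonic $k$-form $a$ is cohomologous to an
element of $\cP^k$. As $\xi$ is Killing, the exact form $\Lie_\xi a$ is
$g$-harmonic, hence zero. So $a=\beta+\eta\wedge\gamma$ with $\beta$ and
$\gamma$ basic, and $da=0$ means $d\gamma=0$ and $d\beta=-2L\gamma$. Since $L$
is injective on $H^{k-1}(M,\F)$, we have $\gamma=d\sigma$ with $\sigma$ basic.
Then $a+d(\eta\wedge\sigma)=\beta+2L\sigma$ is closed and basic. By
Theorem~\ref{thm:EKA} and~\eqref{eq:lef} it is cohomologous to $\alpha+L\tau$
with $\alpha\in\cP^k$ and $\tau\in\cH^{k-2}$. Finally,
$L\tau=\frac12d(\eta\wedge\tau)$ is exact on $M$.
\end{proof}

\section{CR invariance of the basic Hodge numbers}\label{sec:rigid}

\subsection{Statement of the main result}

\begin{defn}
A $(p+q)$-form on $M$ has \emph{CR type} $(p,q)$ if its restriction to $\cD$ has
type $(p,q)$ with respect to $J$. We denote by $V^{p,q}\subset H^{p+q}(M;\CC)$
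the space of classes of closed forms of CR type $(p,q)$.
\end{defn}

\begin{thm}\label{thm:main}
Let $(M,\eta,g)$ be a closed Sasakian manifold of dimension $2n+1$. For
$p+q\le n$, the map $\cP^{p,q}\to V^{p,q}$, $\alpha\mapsto[\alpha]$, is an
isomorphism. Consequently $H^k(M;\CC)=\bigoplus_{p+q=k}V^{p,q}$ for $k\le n$,
and for all $p$ and $q$
\begin{equation}\label{eq:formula}
h^{p,q}(M,\F)=\sum_{j\ge\max(0,\,p+q-n)}\dim V^{p-j,q-j}\;.
\end{equation}
In particular, Sasakian structures with isomorphic CR structures have equal
basic Hodge numbers.
\end{thm}

\subsection{Harmonic projection preserves the CR type}

\begin{lemma}\label{lem:type}
Let $a$ be a closed form of CR type $(p,q)$, where $p+q\le n$. Then the
$g$-harmonic form $\alpha$ cohomologous to $a$ lies in $\cP^{p,q}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:harm}, $\alpha=\sum\alpha^{r,s}$ with
$\alpha^{r,s}\in\cP^{r,s}$, and each $\alpha^{r,s}$ is $g$-harmonic. Let
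$(r,s)\ne(p,q)$. As $a-\alpha$ is exact,
\[
\|\alpha^{r,s}\|^2=\langle\alpha,\alpha^{r,s}\rangle
=\langle a,\alpha^{r,s}\rangle\;.
\]
Since $\alpha^{r,s}$ is horizontal and $\xi\perp\cD$, the pointwise product of
$a$ and $\alpha^{r,s}$ equals that of their restrictions to $\cD$. These
restrictions have different types, so they are orthogonal. Hence
$\alpha^{r,s}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Elements of $\cP^{p,q}$ are closed and of CR type $(p,q)$, so the map is well
defined. It is injective by Lemma~\ref{lem:harm} and surjective by
Lemma~\ref{lem:type}. The decomposition of $H^k(M;\CC)$ now follows from
Lemma~\ref{lem:harm}, and~\eqref{eq:formula} follows from Theorem~\ref{thm:EKA}
and~\eqref{eq:lef}. Pullback by an isomorphism of CR structures preserves CR
types, and therefore identifies the spaces $V^{p,q}$ of the two structures.
\end{proof}

\begin{rem}
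More generally, let $\varphi\colon M'\to M$ be any smooth map between closed
Sasakian manifolds whose differential maps $\cD'$ complex linearly to $\cD$.
Then $\varphi^*$ preserves CR types. So it respects the decompositions of
Theorem~\ref{thm:main} in all degrees $k\le\min(n,n')$, even if $\varphi$ does
not respect the Reeb fields.
\end{rem}

\section{Invariance under deformations}\label{sec:def}

\subsection{Local constancy}
Recall that $\Phi|_{\cD}=J$ and $\Phi\xi=0$. Let $\Pi^{p,q}$ be the pointwise
orthogonal projection of $(p+q)$-forms onto horizontal forms of type $(p,q)$. It
is built from the eigenprojections of $\Phi$ for the eigenvalues $0$ and
$\pm i$, which are polynomials in $\Phi$. Hence it depends continuously on
$\Phi$.

\begin{thm}\label{thm:C0}
Fix a Sasakian structure $(\eta,g)$ on $M$. Every Sasakian structure
$(\eta',g')$ for which $(g',\Phi')$ is sufficiently $C^0$-close to $(g,\Phi)$
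has the same basic Hodge numbers. In particular, these numbers are constant in
every smooth family of Sasakian structures over an interval.
\end{thm}

\begin{proof}
We mark the objects of the second structure by a prime. Fix $(p,q)$ with
$k=p+q\le n$, and write $\Pi=\Pi^{p,q}$. If the structures are close enough,
then on $k$-forms
\[
\tfrac12\|a\|\le\|a\|'\le2\|a\|\;,\qquad\|(\Pi'-\Pi)a\|\le\tfrac15\|a\|\;.
\]
For $\alpha'\in\cP'^{\,p,q}$ let $\alpha$ be the $g$-harmonic form in its class.
By Lemma~\ref{lem:harm}, $\Pi\alpha\in\cP^{p,q}$. We claim that
$\alpha'\mapsto\Pi\alpha$ is injective.

The form $\alpha'$ is $g'$-harmonic, so it minimizes $\|\cdot\|'$ in its class.
Thus $\|\alpha'\|\le2\|\alpha'\|'\le2\|\alpha\|'\le4\|\alpha\|$. If
$\Pi\alpha=0$, then $\langle\Pi\alpha',\alpha\rangle=0$, and since
$\Pi'\alpha'=\alpha'$ we get
\[
\|\alpha\|^2=\langle\alpha',\alpha\rangle
=\langle(\Pi'-\Pi)\alpha',\alpha\rangle\le\tfrac45\|\alpha\|^2\;.
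\]
So $\alpha=0$, and hence $\alpha'=0$. This proves the claim.

Therefore $\dim\cP'^{\,p,q}\le\dim\cP^{p,q}$ whenever $p+q=k$. By
Lemma~\ref{lem:harm}, both sides sum to $\dim H^k(M;\CC)$, so all these
inequalities are equalities. The theorem follows from~\eqref{eq:lef}.
\end{proof}

\subsection{Dependence on the Reeb field}
By Theorem~\ref{thm:main}, the decomposition of $H^k(M;\CC)$ for $k\le n$ does
not move at all when the Reeb field varies and the CR structure is fixed. To
pass to forms we quote one more standard fact: for a smooth family of Riemannian
metrics on a closed manifold, the harmonic representative of a fixed class
depends smoothly on the parameter~\cite[Theorem~5]{KS}.

\begin{cor}\label{cor:smooth}
Let $(\eta_t,g_t)$ be a smooth family of Sasakian structures with the same CR
structure. Then each space $\cH^{p,q}_t$ has a basis which depends smoothly on
$t$ in $\Omega(M)$.
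\end{cor}

\begin{proof}
For $r+s\le n$, the $g_t$-harmonic representatives of a fixed basis of $V^{r,s}$
form a basis of $\cP^{r,s}_t$ which is smooth in $t$. Multiply these bases by
powers of $d\eta_t$ and apply~\eqref{eq:lef}.
\end{proof}

\section{A vanishing theorem}\label{sec:van}

\subsection{The closed leaves and the statement of the theorem}
The Reeb flow is dense in a torus $T$ of isometries, which preserves $\eta$, $J$
and all basic forms. Its Lie algebra $\mft$ contains only finitely many isotropy
algebras $\mft_x$, and none of them contains $\xi$. The leaf through $x$ has
closure $T\cdot x$, so it is closed exactly when $\mft_x+\RR\xi=\mft$.

Hence the union $C$ of the closed leaves is the disjoint union of the zero sets
of the isotropy algebras of codimension one. Each component of $C$ is a closed
$T$-invariant submanifold. Its tangent space at $x$ is the subspace fixed by
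$\exp\mft_x$, which is the sum of $\RR\xi_x$ and a complex subspace of $\cD_x$.
So the components are Sasakian manifolds (possibly circles), and pullback to
$C$, written $a\mapsto a|_C$, preserves types. By definition, $h^{p,q}(C,\F)$ is
the Hodge number $h^{p,q}(C/\F)$ of the K\"ahler orbifold $C/\F$.

\begin{thm}\label{thm:van}
For every integer $s$,
\[
\sum_ph^{p,p+s}(M,\F)=\sum_ph^{p,p+s}(C,\F)\;.
\]
In particular $h^{p,q}(M,\F)=0$ if $|p-q|>\dim_\CC C/\F$. If only finitely many
leaves are closed, this applies to all $p\ne q$.
\end{thm}

Choose $X\in\mft$ outside the finitely many proper subspaces of the form
$\mft_x+\RR\xi$. Then $C$ is exactly the set where the vector field $X$ is
proportional to $\xi$. The odd derivation $d_X=d+\iota_X$ acts on
$\Omega(M,\F)$, and $d_X^2=\Lie_X=0$ there. Put $H_X=\ker d_X/\Image d_X$. We
compute $H_X$ in two ways.

\subsection{Extension of harmonic forms}

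\begin{lemma}\label{lem:ext}
There is a linear map $\alpha\mapsto\tilde\alpha$ from $\cH$ to $\ker d_X$ such
that for $\alpha\in\cH^{p,q}$ we have $\tilde\alpha=\sum_{j\ge0}\alpha_j$ with
$\alpha_0=\alpha$ and $\alpha_j\in\Omega^{p-j,q-j}(M,\F)$. It induces an
isomorphism $\cH\to H_X$.
\end{lemma}

\begin{proof}
Put $f=\frac12\eta(X)$ and $\delta=[\Lambda,d]=i(\bdel^*-\partial^*)$;
see~\eqref{eq:kahler}. From $\Lie_X\eta=0$ we get $[L,\iota_X]=df\wedge{}$. On
basic $k$-forms $[\Lambda,L]=n-k$, and $[\Lambda,\iota_X]=0$. The Jacobi
identity therefore gives
\begin{equation}\label{eq:iota}
\iota_X=[\Lambda,df\wedge{}]=[\delta,f]\;.
\end{equation}
Let $G$ be zero on $\cH$ and inverse to $\Delta_b$ on $\Image\Delta_b$. Set
$\alpha_{-1}=0$, $\alpha_0=\alpha$ and $\alpha_{j+1}=-d_b^*G\iota_X\alpha_j$. We
show by induction that $\alpha_j$ has type $(p-j,q-j)$, that $\delta\alpha_j=0$,
and that $d\alpha_j=-\iota_X\alpha_{j-1}$.

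This is clear for $j=0$. Assume it for $j$. Then $\iota_X\alpha_j$ is closed,
since $d\iota_X\alpha_j=-\iota_Xd\alpha_j=\iota_X^2\alpha_{j-1}=0$.
By~\eqref{eq:iota} it equals $\delta(f\alpha_j)$, so it is orthogonal to $\cH$.
Hence $d\alpha_{j+1}=-\iota_X\alpha_j$. Moreover,
\[
\alpha_{j+1}=-d_b^*\delta\,G(f\alpha_j)=-2i\,\partial^*\bdel^*G(f\alpha_j)
\]
has type $(p-j-1,q-j-1)$ and is killed by $\delta$. This completes the induction
and shows $d_X\tilde\alpha=0$.

If $a\ne0$ is $d_X$-closed, its component of top degree is $d$-closed, hence
equal to $\beta+dc$ with $\beta\in\cH$ and $c$ basic. Then
$a-\tilde\beta-d_Xc$ is $d_X$-closed and has lower top degree. Iterating, we see
that $\cH\to H_X$ is surjective.

For injectivity, suppose that $\tilde\alpha=d_Xb$, where $0\ne\alpha\in\cH$ has
top degree $k$. Choose $b$ with the smallest possible top degree $m$. If
$m\ge k$, the top component of $b$ is $d$-closed. As above, we can then lower
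$m$ by subtracting a $d_X$-closed form $\tilde\beta+d_Xc$, which is impossible.
So $m<k$. But then the top component of $\alpha$ is the differential of a basic
form, hence zero, a contradiction.
\end{proof}

\subsection{Localization}

\begin{lemma}\label{lem:loc}
Pullback to $C$ induces an isomorphism $H_X\to H^\bullet(C,\F)$.
\end{lemma}

\begin{proof}
Along $C$ the field $X$ is proportional to $\xi$, so $(d_Xa)|_C=d(a|_C)$ for
basic $a$. Let $\rho\colon U\to C$ be a $T$-equivariant tubular neighborhood,
and let $\chi$ be a $T$-invariant function with compact support in $U$ which
equals $1$ near $C$. A basic form $b$ on $C$ is the pullback of the basic form
$\chi\rho^*b$. So pullback is surjective on basic forms, and it suffices to show
that its kernel is $d_X$-acyclic.

Let $a$ be basic with $d_Xa=0$ and $a|_C=0$. Let $Q$ be the homotopy operator of
the radial retraction of $U$ onto $C$. As the retraction is equivariant, $Q$
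anticommutes with $\iota_X$ and $\iota_\xi$ and commutes with $\Lie_\xi$. Hence
$Qa$ is basic and $a=d_XQa$ on $U$. Also $(Qa)|_C=0$, because the retraction
fixes $C$. The form $a'=a-d_X(\chi Qa)$ is $d_X$-closed and vanishes near $C$.

On $M\setminus C$ the field $Y=X-\eta(X)\xi$ has no zeros. There
$\theta=g(Y,\cdot)/g(Y,Y)$ is basic and $T$-invariant, and $d_X\theta=1+d\theta$
is invertible and $d_X$-closed. So $\kappa=\theta\wedge(1+d\theta)^{-1}$
satisfies $d_X\kappa=1$. Therefore $a=d_X(\chi Qa+\kappa\wedge a')$, and the
form in parentheses is basic and pulls back to zero on $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:van}]
By Lemmas~\ref{lem:ext} and~\ref{lem:loc}, the map
$\alpha\mapsto[\tilde\alpha|_C]$ is an isomorphism $\cH\to H^\bullet(C,\F)$. If
$\alpha\in\cH^{p,p+s}$, then each $\alpha_j|_C$ is closed and has type
$(p-j,p-j+s)$. By Theorem~\ref{thm:EKA} for the components of $C$, we may
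identify $H^\bullet(C,\F)$ with $\bigoplus H^{p,q}(C,\F)$, and a closed form of
pure type defines a class of that type. So the isomorphism maps
$\bigoplus_p\cH^{p,p+s}$ into $\bigoplus_pH^{p,p+s}(C,\F)$ for every $s$. An
isomorphism which preserves a grading is an isomorphism in each degree, and the
theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant
cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem{BV} N.~Berline and M.~Vergne, \emph{Z\'eros d'un champ de vecteurs et
classes caract\'eristiques \'equivariantes}, Duke Math. J. \textbf{50} (1983),
539--549.

\bibitem{BG} C.~P. Boyer and K.~Galicki, \emph{Sasakian Geometry}, Oxford
University Press, 2008.

\bibitem{CZ} H.-D. Cao and J.~Zhou, \emph{Formal Frobenius manifold structure on
equivariant cohomology}, arXiv:math/9903024.

\bibitem{CDY} B.~Cappelletti-Montano, A.~De Nicola and I.~Yudin, \emph{Hard
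Lefschetz theorem for Sasakian manifolds}, J. Differential Geom. \textbf{101}
(2015), 47--66.

\bibitem{CKP} J.~B. Carrell, K.~Kaveh and V.~Puppe, \emph{Vector fields, torus
actions and equivariant cohomology}, Pacific J. Math. \textbf{232} (2007),
61--76.

\bibitem{CL} J.~B. Carrell and D.~I. Lieberman, \emph{Holomorphic vector fields
and Kaehler manifolds}, Invent. Math. \textbf{21} (1973), 303--309.

\bibitem{Case} J.~S. Case, \emph{The bigraded Rumin complex via differential
forms}, arXiv:2108.13911.

\bibitem{EKA} A.~El Kacimi-Alaoui, \emph{Op\'erateurs transversalement
elliptiques sur un feuilletage riemannien et applications}, Compositio Math.
\textbf{73} (1990), 57--106.

\bibitem{GNT} O.~Goertsches, H.~Nozawa and D.~T\"oben, \emph{Rigidity and
vanishing of basic Dolbeault cohomology of Sasakian manifolds},
arXiv:1206.2803. Theorem numbers refer to the arXiv text.

\bibitem{KS} K.~Kodaira and D.~C. Spencer, \emph{On deformations of complex
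analytic structures, III. Stability theorems for complex structures}, Ann. of
Math. \textbf{71} (1960), 43--76.

\bibitem{LS} Y.~Lin and R.~Sjamaar, \emph{Equivariant symplectic Hodge theory
and the $d_G\delta$-lemma}, arXiv:math/0310048.

\bibitem{LY} Y.~Lin and X.~Yang, \emph{Basic Kirwan injectivity and its
applications}, arXiv:1902.06187.

\bibitem{OV} L.~Ornea and M.~Verbitsky, \emph{Supersymmetry and Hodge theory on
Sasakian and Vaisman manifolds}, arXiv:1910.01621.

\bibitem{Razny} P.~Ra\'zny, \emph{Invariance of basic Hodge numbers under
deformations of Sasakian manifolds}, arXiv:1908.11107.

\bibitem{Rumin} M.~Rumin, \emph{Formes diff\'erentielles sur les vari\'et\'es de
contact}, J. Differential Geom. \textbf{39} (1994), 281--330.

\bibitem{Tachibana} S.~Tachibana, \emph{On harmonic tensors in compact Sasakian
spaces}, T\^ohoku Math. J. \textbf{17} (1965), 271--284.

\bibitem{Tanaka} N.~Tanaka, \emph{A Differential Geometric Study on Strongly
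Pseudo-Convex Manifolds}, Kinokuniya, Tokyo, 1975.

\end{thebibliography}

\end{document}
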